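# Maximum parsimony is consistent on trees of every size, up to the Felsenstein threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Characters evolve on a binary tree with $n$ leaves. Every edge has substitution probability at most $g$, and every internal edge has substitution probability at least $f$. Felsenstein showed in 1978 that, in the two-state symmetric model, maximum parsimony can converge to the wrong four-leaf tree when $f$ is below about $g^2$. We prove that this is asymptotically the worst case over all trees. If $f\ge(1+\varepsilon)g^2$ and $g$ is below a constant depending only on $\varepsilon$, then maximum parsimony is consistent for every $n$ and every tree shape. Moreover, it recovers the tree from $O(f^{-1}\log n)$ characters, which is optimal among all methods up to a constant factor. The sharp threshold is $g^2/(q-1)$ for the $q$-state symmetric model, and $2g^2$ for general Markov models whose states mutate at comparable rates.

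## 1. Introduction

### 1.1 The problem

Let $T=(V,E)$ be a binary phylogenetic tree. Its leaf set is $X$, with $|X|=n\ge4$, and all other vertices have degree 3. An edge is *internal* if neither endpoint is a leaf.

A Markov model on $T$ consists of a finite state set, a root vertex with an arbitrary state distribution, and a transition matrix $P_e$ on each edge, directed away from the root. It generates random states $\sigma=(\sigma_v)_{v\in V}$. The restriction of $\sigma$ to $X$ is a *character*. Let $M$ be the set of *mutated* edges, those whose endpoints have different states.

For a tree $T'$ with leaf set $X$, the *parsimony score* $\ell_{T'}$ is the least number of edges with differently labelled endpoints, over all extensions of the character to $T'$. Given $k$ independent characters, *maximum parsimony* (MP) returns a tree of least total score. It is *consistent* if it returns $T$ with probability tending to 1 as $k\to\infty$.

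The usual justification of parsimony is that it should work when substitutions are rare. The question is whether they must be rare on the whole tree, or only on each edge. In the second case, a character on a large tree has many parallel and reverse substitutions.

### 1.2 Previous results

*Ancestral states.* For estimating the root state of a known tree, rarity on each edge suffices. Roch and Wang [14], extending [6, 17], showed that two-state parsimony beats random guessing uniformly in the depth under a branching-number condition. That condition holds if all substitution probabilities are at most some $p<1/8$. We prove a size-independent guarantee for the main use of parsimony, which is inferring the tree itself.

*Inconsistency.* Felsenstein [4] found a zone of inconsistency on four leaves. Hendy and Penny [7] and Kim [8] found further inconsistent cases on larger trees.

*Consistency.* The best general sufficient condition I know is Steel's [15]. It requires the smallest internal substitution probability to be at least of order $(\sum_e p_e)^2$, where the sum is over all edges. When all edges have the same probability $p$, this means $p=O(n^{-2})$. Whether a bound on $p$ independent of $n$ suffices is a question that, to my knowledge, is due to Steel and has remained open. See [16] for background.

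*Number of characters.* Chai and Housworth [2] showed that $O(\log n)$ specially designed binary characters can make any given tree the unique MP tree. For random characters, logarithmic bounds below the Kesten–Stigum threshold are known for purpose-built algorithms [3, 9, 10, 12]. Roch and Sly [13] proved such a bound for maximum likelihood with discretized branch lengths. I know of no such result for MP.

### 1.3 Results

Call a Markov model an *$(f,g,\kappa)$-model* if there are numbers $p_e\le g$ such that

$$p_e/\kappa\le 1-P_e(s,s)\le p_e\quad\text{for all edges $e$ and states $s$},$$

and $\mathbb P(e\in M)\ge f$ for every internal edge $e$. We assume neither reversibility nor stationarity, and the matrices on different edges may be unrelated.

In the *$q$-state symmetric model*, edge $e$ changes the state with probability $p_e$, to a uniformly chosen other state. Here $\kappa=1$. The case $q=2$ is the Cavender–Farris model, and $q=4$ is the Jukes–Cantor model.

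For binary trees $T,T'$ on $X$, consider the bijections $V(T)\to V(T')$ that fix $X$ pointwise. Let $d(T,T')$ be the least number of edges of $T$ that such a bijection fails to map to edges. It vanishes exactly when $T$ and $T'$ are the same phylogenetic tree. It is a topological analogue of the blow-up distance of [13].

**Theorem 1.** Fix $\varepsilon\in(0,1]$ and one of the following classes:

- **(a)** all Markov models with a given $\kappa\ge1$, on any number of states, and put $\gamma=2$;
- **(b)** the $q$-state symmetric models for a given $q\ge 2$, and put $\gamma=1/(q-1)$.

There are constants $g_0,C_0>0$, depending only on $\varepsilon$ and on $\kappa$ or $q$, with the following property. Take any $(f,g,\kappa)$-model in the class, on any binary tree $T$ with any number $n\ge4$ of leaves, where

$$0<g\le g_0,\qquad f\ge(1+\varepsilon)\gamma g^2 .$$

Then every binary tree $T'$ on $X$ satisfies

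$$\mathbb E[\ell_{T'}-\ell_T]\ \ge\ \frac{\varepsilon}{50}\,f\,d(T,T').\tag{1}$$

Moreover, let $\delta\in(0,1)$ and $k\ge C_0f^{-1}\log(n/\delta)$. With probability at least $1-\delta$, inequality (1) holds simultaneously for all $T'$ with $\mathbb E$ replaced by the average over $k$ independent characters. In particular, $T$ is then the unique maximum parsimony tree.

Uniqueness also holds against non-binary trees. Such a tree has a binary refinement other than $T$, and refining never increases the score.

**Corollary 2.** For each $q$ there is $p_0>0$ such that MP is consistent on every binary tree under the $q$-state symmetric model with a common substitution probability $p\in(0,p_0]$. In this case $O(p^{-1}\log n)$ characters suffice.

This is the case $f=g=p$.

Theorem 1(a) also covers every continuous-time model whose exit rates lie in a fixed interval $[a,b]\subset(0,\infty)$. For small branch lengths $t_e$, take $p_e=bt_e$ and $\kappa=2b/a$. Since (1) is linear in the law of the character, consistency extends to mixtures on $T$ of models that each satisfy the hypotheses.

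Both the threshold and the number of characters are optimal.

**Proposition 3.**

1. In each class of Theorem 1, for fixed $\varepsilon\in(0,1)$ and all small $g$, there is a four-leaf model with $f=(1-\varepsilon)\gamma g^2$ for which MP is inconsistent.
2. Consider the symmetric model with all $p_e=f\le1/2$. If $n\ge9$ and $k\le(\log n)/(4f)$, then every method has success probability at most $\frac13+\exp(-\lfloor n/3\rfloor/\sqrt n)$ on some tree.

Thus the threshold in $f$ for consistency on all trees is $(\gamma+o(1))g^2$ as $g\to0$. The constant $g_0$ produced by the proof is very small, and we do not determine the largest possible $p_0$.

### 1.4 Outline of the proof

The scores can be of order $ng$, while their expected difference can be of order $g^2$. Errors must therefore be bounded in terms of $d=d(T,T')$ rather than $n$.

1. We reveal the true states outside a set of $O(d)$ vertices. This changes the expected score difference by $O(g^3d)$ (Section 3).
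2. We remove from $T'$ short paths whose ends are far apart in $T$. Each such path gains much more than its removal loses (Section 4).
3. We map the remaining forest into $T$ using nested minimum cuts. An edge of $T$ covered more than once gains at least $f$. The number of these edges, together with the number of cuts made in step 2, is at least a constant times $d$ (Sections 5 and 6).
4. The only significant loss comes from two mutations that become adjacent in the forest. This costs at most $\gamma g^2$ per multiply covered edge (Sections 6 and 7).

These steps give a pointwise lower bound on $\ell_{T'}-\ell_T$. It involves only events from a family of polynomial size that does not depend on $T'$, which yields the logarithmic bound on $k$.

## 2. Conventions

Constants in $O(\cdot)$ depend only on $\varepsilon$ and on $\kappa$ or $q$. The notation $o(\cdot)$ refers to $g\to0$ and is uniform in everything else. We assume throughout that $g$ is sufficiently small. Note that $f\le g$.

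Given a labelling of a graph by states, a *change* is an edge whose endpoints have different labels. The *cost* of the labelling is the number of changes. If the vertex set of a forest $G$ contains $Z\subseteq V$, let $\ell_G^Z$ be the least cost of a labelling of $G$ that agrees with $\sigma$ on $Z$. Thus $\ell_T=\ell_T^X$.

We use three elementary facts.

**(F1)** For any set $F$ of edges, $\mathbb P(F\subseteq M)\le\prod_{e\in F}p_e$. This follows by exposing the states from the root outwards.

**(F2)** In a forest, a connected set $U$ of degree-3 vertices has $|U|+2$ boundary edges and $2|U|+1$ incident edges.

**(F3)** Let $s$ be a positive integer. A tree of maximum degree at most 3 with $t>s$ vertices has an edge that splits off between $s/2$ and $s$ vertices. To see this, root it at a leaf and take a minimal descendant subtree with at least $s/2$ vertices. Repeating this partitions the tree into at most $3t/s$ connected parts of size at most $s$.

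Let $\lambda(x,y)$ be the sum of $p_e$ over the path from $x$ to $y$ in $T$. Put $\Lambda=\sqrt g$.

**Lemma 4.** If $x,y\in V$ and $\lambda(x,y)\ge\Lambda$, then $\mathbb P(\sigma_x\ne\sigma_y)\ge\Lambda/(4\kappa)$.

*Proof.* Let $w$ be the most recent common ancestor of $x$ and $y$. We may assume $\lambda(w,x)\ge\Lambda/2$. Choose $z$ on the path from $w$ to $x$ with $\Lambda/2\le\lambda(z,x)\le\Lambda$.

Given $\sigma_z$ and $\sigma_y$, the states from $z$ to $x$ follow the Markov chain started at $\sigma_z$. This segment has no mutation with probability at least $1-\Lambda\ge1/2$. It has exactly one mutation with probability at least $(1-\Lambda)\lambda(z,x)/\kappa\ge\Lambda/(4\kappa)$. Use the first event if $\sigma_z\neq\sigma_y$, and the second otherwise. ∎

From now on fix a binary tree $T'\ne T$, and write $d=d(T,T')$ and $\Delta=\ell_{T'}-\ell_T$. Identify the two vertex sets by an optimal bijection. Then both trees have vertex set $V$, and each has $d$ edges that the other lacks.

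## 3. Localization

This step is a probabilistic counterpart of the subtree and chain reductions of Allen and Steel [1].

Let $D_0$ be the set of endpoints of edges that belong to only one of the two trees. Let $D$ consist of $D_0$ and the vertices of degree 3 in the subtree of $T$ spanned by $D_0$. Then $|D|\le8d$. Define

$$Q=\{v\in V\setminus X:\operatorname{dist}_T(v,D)<16\},\qquad Z=V\setminus Q .$$

Then $|Q|=O(d)$ and $X\subseteq Z$. An edge of either tree with both ends in $Z$ belongs to both trees.

Call the components of $T-D$ *pieces*. There are $O(d)$ pieces, and each has the same incident edges in $T$ and $T'$. A piece is attached to $D$ by at most two edges, since otherwise it would contain a degree-3 vertex of the subtree spanned by $D_0$. An *entry* of a piece is a vertex of it adjacent to $D$.

Let $C$ be a piece, and let $a$ assign states to its neighbours in $D$. Let $F_C(a)$ be the least cost on the edges incident with $C$, over labellings of $C$ that agree with $\sigma$ on $C\cap X$. Define $F_C^Z(a)$ in the same way, requiring agreement on $C\cap Z$. Call $C$ *unstable* if $F_C^Z(a)-F_C(a)$ is not constant in $a$.

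This event is specified by $T$ and $C$ alone, because the distance from a vertex of $C$ to $D$ equals its distance to $V\setminus C$.

**Lemma 5.** Each piece is unstable with probability $O(g^3)$, and

$$\Delta\ge\ell^Z_{T'}-\ell^Z_T-4\,\#\{\text{unstable pieces}\}.\tag{2}$$

*Proof.* Each of the four scores is a minimum over labellings of $D$. The quantity minimized is the cost inside $D$ plus $\sum_C F_C$ or $\sum_CF_C^Z$. Since $D\cap Z=D\cap X$, both $\ell^Z_T-\ell_T$ and $\ell^Z_{T'}-\ell_{T'}$ lie between

$$\sum_C\min_a(F_C^Z-F_C)(a)\quad\text{and}\quad\sum_C\max_a(F_C^Z-F_C)(a).$$

Each of $F_C$ and $F_C^Z$ varies by at most 2 as $a$ varies. This proves (2).

Suppose $C$ is unstable. Choose $a,a'$ with

$$F_C(a')+F_C^Z(a)>F_C(a)+F_C^Z(a').\tag{3}$$

Let $\tau$ attain $F_C(a)$, and let $\tau'$ attain $F_C^Z(a')$. Let $W$ be the union of the components of $\{v\in C:\tau_v\ne\tau'_v\}$ that contain an entry.

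Exchange $\tau$ and $\tau'$ on $W$, and exchange $a$ and $a'$. This preserves the sum of the two costs. If $W\cap Z$ were empty, the new labellings would be feasible for the left side of (3), a contradiction. So $W$ contains a vertex of $Z$. That vertex is not a leaf, so it is at distance at least 16 from $D$.

It follows that $\{v\in C:\tau_v\ne\sigma_v\text{ or }\tau'_v\ne\sigma_v\}$ has a component $W^*$ that contains an entry and has $s\ge16$ vertices, none of them leaves. Let $t$ be the number of mutated edges incident with $W^*$.

One of $\tau,\tau'$ differs from $\sigma$ on at least half of $W^*$. Let $U$ be the set of vertices of $W^*$ where it does so. By (F2), $U$ has at least $s/2+2$ boundary edges. Each is a change of this labelling unless it is mutated or leads to $D$. So the labelling pays at least $s/2-t$ on the edges incident with $U$.

Resetting the labelling to $\sigma$ on $U$ keeps it feasible, and it then pays at most $t+2$ on those edges. Optimality gives $t\ge s/4-1$.

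There are at most $4^s$ connected $s$-subsets of $C$ containing a given entry. By (F1) and (F2), the probability of instability is at most

$$2\sum_{s\ge16}4^s\,2^{2s+1}g^{s/4-1}=O(g^3).\qquad∎$$

## 4. Pruning the competing tree

The constructions in Sections 4–6 do not depend on $\sigma$.

Call vertices outside $Z$ *free*. Starting from $T'$, we maintain a forest that contains $Z$ and in which every free vertex has degree 3. To *cut* an edge is to delete it and then suppress each free endpoint, replacing the two remaining edges there by a single edge. A cut never increases the score $\ell^Z$.

A *free component* is a component of the subgraph induced by the free vertices. Cuts never enlarge or merge free components. Put

$$N=\lceil g^{-2}\rceil,\qquad L=\lceil\log_{3/2}N\rceil+1 .$$

**Phase 1.** While some free component has more than $N$ vertices, use (F3) to cut an edge that splits off between $N/2$ and $N$ of them. No vertex is split off twice, so this takes at most $2|Q|/N=O(g^2d)$ cuts.

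**Phase 2.** Call a path of the current forest *stretched* if

- its ends $x,y$ lie in $Z$ and its interior vertices are free;
- it has at most $2L+1$ edges;
- $\lambda(x,y)\ge\Lambda$.

While a stretched path exists, cut the third edge at each of its interior vertices. The path becomes a single edge $xy$. Cut this edge too. This last cut lowers the score by exactly $\mathbf 1\{\sigma_x\ne\sigma_y\}$.

Each cut reduces the number of edges, so the process ends. Let $G$ be the final forest and $K$ the total number of cuts. Let $(x_j,y_j)$, $1\le j\le J$, be the ends of the removed paths. Then

$$\ell^Z_{T'}\ge\ell_G^Z+\sum_{j=1}^J\mathbf 1\{\sigma_{x_j}\ne\sigma_{y_j}\},\tag{4}$$

$$J\le K\le O(g^2d)+(2L+1)J.\tag{5}$$

The forest $G$ has $K+1$ components. At most $2K$ of its edges are not edges of $T'$. At most $2K$ vertices of $Z$ have smaller degree in $G$ than in $T$.

Call the edges of $T'$ with both ends in $Z$ *frozen*. They are edges of $T$, and they are never cut because $g<\Lambda$. The other edges of $G$ are *active*. There are at most $3|Q|=O(d)$ active edges.

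## 5. Mapping the forest into the true tree

Given a map $\psi:V(G)\to V$ and an edge $h=vw$ of $G$, let $\pi(h)$ be the set of edges on the $T$-path from $\psi(v)$ to $\psi(w)$. We say that $h$ *covers* these edges.

For $e\in E$, let $V_e$ be the set of vertices below $e$ in the rooted tree $T$. For $A\subseteq V(G)$, let $c(A)$ be the number of edges of $G$ with exactly one end in $A$.

**Lemma 6.** There is a map $\psi:V(G)\to V$, equal to the identity on $Z$, with the following properties.

1. For each $e\in E$, the set $A_e=\psi^{-1}(V_e)$ minimizes $c(A)$ subject to $A\cap Z=V_e\cap Z$.
2. For each edge $h$ of $G$, we have $\sum_{e\in\pi(h)}p_e<\Lambda$.

*Proof.* For each $e$, choose a minimizer $A_e$ of least cardinality. We apply the standard uncrossing argument, using

$$c(A\cap B)+c(A\cup B)\le c(A)+c(B),\qquad c(A\setminus B)+c(B\setminus A)\le c(A)+c(B).$$

If $V_e\subseteq V_{e'}$, the first inequality shows that $A_e\cap A_{e'}$ is a minimizer for $e$. Hence $A_e\subseteq A_{e'}$. If $V_e\cap V_{e'}=\emptyset$, the second shows that $A_e\setminus A_{e'}$ is a minimizer for $e$. Hence $A_e\cap A_{e'}=\emptyset$.

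So for each $v$, the set $\{e:v\in A_e\}$ is a possibly empty path starting at the root. Let $\psi(v)$ be its last vertex. Then $\psi$ fixes $Z$ and satisfies property 1.

Let $A$ be one of the sets $A_e$ or its complement, and let $v\in A$. We claim that $v$ is joined to a vertex of $A\cap Z$ by a path of length at most $L$ whose other vertices are all free.

This is trivial if $v\in Z$. Otherwise, let $U_i$ be the set of vertices reachable from $v$ in at most $i$ steps inside $A\setminus Z$. Removing $U_i$ from $A$ cannot reduce $c(A)$, so at least half of its $|U_i|+2$ boundary edges lead into $A$. If none leads to $A\cap Z$, then $|U_{i+1}|\ge\frac32|U_i|$. Since every $|U_i|$ is at most $N$, the claim follows.

Now let $h=vw$, and suppose the path from $\psi(v)$ to $\psi(w)$ is nonempty, with first edge $e_1$ and last edge $e_2$. Apply the claim to $v$ and $e_1$ to get $x\in Z$ on the same side of $e_1$ as $\psi(v)$. Apply it to $w$ and $e_2$ to get $y\in Z$ on the same side of $e_2$ as $\psi(w)$.

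The $T$-path from $x$ to $y$ contains $\pi(h)$. The $G$-path from $x$ to $y$ has free interior and at most $2L+1$ edges. It is not stretched, so $\lambda(x,y)<\Lambda$. ∎

Let $\mu_e=c(A_e)$ be the number of edges of $G$ that cover $e$. Call $e$ *missed*, *tight* or *multiple* according as $\mu_e=0$, $\mu_e=1$ or $\mu_e\ge2$. Let $m$ be the number of multiple edges. Every multiple edge is internal, because a leaf can be separated from the rest of $G$ by deleting at most one edge.

There are at most $2K$ missed edges. To see this, suppose there are $t\ge1$, and contract all other edges of $T$. Each component of $G$ maps to a single vertex of the resulting tree. So at most $K+1$ of its $t+1$ vertices contain a leaf of $T$, and all the others have degree at least 3. Summing degrees gives $2t\ge3(t+1)-2(K+1)$, so $t<2K$.

## 6. The structure of the map

### 6.1 Blobs and cells

A *blob* is a component of the graph on $V$ formed by the multiple edges. It may be a single vertex.

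Subdivide each edge $h$ of $G$ with $|\pi(h)|\ge2$ into $|\pi(h)|$ edges, and extend $\psi$ along the image path. A *cell* over a blob $B$ is a component of the subgraph induced by $\psi^{-1}(B)$ in this subdivision. The phrases "vertex of $G$" and "edge of $G$" always refer to the unsubdivided forest.

The edges between different cells correspond bijectively to the tight edges of $T$. The tight edges that correspond to edges leaving a cell are its *ports*. Since a cell is a tree,

$$\#\text{ports}=2+\sum_{v\in\text{cell}}(\deg v-2).\tag{6}$$

Call a cell *crowded* if another cell lies over the same blob. If there are $t$ tight edges, then there are $t+K+1$ cells. At least $t+1$ blobs have a cell over them, because the tight edges form a forest on these blobs. Hence there are at most $2K$ crowded cells.

Call a vertex of $T$ *damaged* if it is incident with a missed edge, or if it lies in $Z$ and has smaller degree in $G$ than in $T$. There are at most $6K$ damaged vertices.

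Call an edge of $T$ *exceptional* if it is

- missed, or
- tight and incident with a damaged vertex, or
- a port of a crowded cell that has at most three ports.

There are at most $2K+18K+6K=26K$ exceptional edges. A tight edge that is not exceptional is *ordinary*. Every edge of $T$ is thus exactly one of multiple, exceptional and ordinary.

Finally, call a vertex of $T$ *perfect* if it is undamaged and forms a blob by itself.

**Lemma 7.**

1. An edge of $G$ that covers an ordinary edge covers no other tight edge.
2. If $u$ is perfect, then exactly one vertex $\theta(u)$ of $G$ maps to $u$. Every edge of $T$ at $u$ is covered by an edge of $G$ ending at $\theta(u)$.
3. We have
$$d\le6m+20K.\tag{7}$$

*Proof.* (1) Suppose $e,e'$ are consecutive tight edges along $\pi(h)$. Between them, $h$ passes through a cell that consists of subdivision vertices and has the two ports $e,e'$. If this cell is crowded, both edges are exceptional.

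If it is not crowded, no edge of its blob is covered twice, so the blob is a single vertex $u$. The third edge at $u$ is neither multiple nor a port, so it is missed. Then $u$ is damaged, and again $e,e'$ are exceptional.

(2) All edges at $u$ are tight. If $u$ is internal, all vertices over $u$ have degree 2 or 3, and there are three ports in total. By (6) there is one cell, with exactly one vertex of degree 3.

If $u$ is a leaf, there is one port in total. By (6) the only cell is the one containing $u$, and it has no free vertex. Both assertions follow in each case.

(3) Put $\theta(x)=x$ for the leaves that are not perfect. Then $\theta$ fixes $X$, and it is injective because $\psi\circ\theta$ is the identity. Extend it to a bijection of $V$.

At most $2m+6K$ vertices are not perfect. By part 2, each edge of $T$ between perfect vertices is mapped by $\theta$ to an edge of $G$. All but at most $2K$ of these are edges of $T'$. The definition of $d$ gives $d\le3(2m+6K)+2K$. ∎

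### 6.2 Adjacent pairs

For distinct $e,e'\in E$, consider the shortest path of $T$ containing both. Let $H(e,e')$ be the event that $e,e'\in M$ and the two ends of this path have the same state. By (F1), $\mathbb P(H(e,e'))\le g^2$.

In the symmetric model,

$$\mathbb P(H(e,e'))\le\frac{p_ep_{e'}}{q-1},\quad\text{with equality if $e,e'$ are adjacent.}\tag{8}$$

Indeed, identify the states with $\mathbb Z_q$, so that the increments along edges are independent. Given all other increments, at most one nonzero increment on $e$ makes the two ends agree. Exactly one does if $e'$ is adjacent to $e$ and mutated.

Define two sets of unordered pairs of edges of $T$:

- $\mathcal P$ consists of the pairs that share a vertex of $Q$ in $T$.
- $\mathcal P'$ consists of the pairs of ordinary edges whose covering edges share a free vertex of $G$.

**Lemma 8.** There is a random variable $Y$, a sum of at most $4m$ terms of the form $\pm\mathbf 1_{H(e,e')}$, such that

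$$\sum_{\mathcal P'}\mathbf 1_{H(e,e')}-\sum_{\mathcal P}\mathbf 1_{H(e,e')}\le Y,\qquad \mathbb EY\le\gamma g^2m.$$

*Proof.* Assign a pair of $\mathcal P'$ with shared vertex $v$ to the blob containing $\psi(v)$. By Lemma 7(1), both edges of the pair are ports of the cell of $v$.

*One-vertex blobs.* Suppose the blob is $\{u\}$. Then $u$ is incident with an ordinary edge, so it is perfect. Since $\theta(u)=v$ is free, we have $u\notin Z$. The pair therefore belongs to $\mathcal P$ as well, and its two terms cancel.

*Larger blobs.* Let $B$ have $j\ge1$ edges. Its vertices are internal, so it has $j+3$ boundary edges. We claim that the pairs assigned to $B$ are disjoint.

Suppose two of them share $e$. The edge covering $e$ has only one end over $B$, so both pairs come from the same vertex $v$. All three edges at $v$ then cover ordinary edges, and the cell of $v$ has exactly three ports.

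No two edges at $v$ cover a common edge $e''$, since otherwise moving $v$ to the other side would reduce $c(A_{e''})$. So this cell covers each edge of $B$ at most once. As the edges of $B$ are multiple, the cell is crowded. Its ports are then exceptional, a contradiction.

Thus at most $\lfloor(j+3)/2\rfloor$ pairs are assigned to $B$. The number assigned is at most $j$, except when $j=1$ and there are two pairs. In that case call $B=\{u,u'\}$ a *quartet blob*.

*Quartet blobs.* All four boundary edges of a quartet blob are ordinary, so $u$ and $u'$ are undamaged. Every vertex over $B$ therefore has degree 2 or 3. By (6), at most two have degree 3, and these are the free vertices of the two pairs. Hence $u,u'\notin Z$. So the pair $\{e_1,e_2\}$ of boundary edges at $u$ and the pair $\{e_3,e_4\}$ at $u'$ both belong to $\mathcal P$.

For each blob $B$ with $j\ge1$ edges, let $Y_B$ be the sum of $\mathbf 1_{H}$ over its assigned pairs. For a quartet blob, subtract $\mathbf 1_{H(e_1,e_2)}+\mathbf 1_{H(e_3,e_4)}$. Then $Y=\sum_BY_B$ satisfies the pointwise inequality. It remains to show that $\mathbb EY_B\le\gamma g^2j$.

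In class (a) this holds because at most $2j$ pairs are assigned to $B$. In class (b) it follows from (8) unless $B$ is a quartet blob. For a quartet blob, either $Y_B=0$ or, after renaming, the assigned pairs are $\{e_1,e_3\}$ and $\{e_2,e_4\}$. Writing $p_i=p_{e_i}$, we get from (8)

$$\mathbb EY_B\le\frac{p_1p_3+p_2p_4-p_1p_2-p_3p_4}{q-1}=\frac{(p_1-p_4)(p_3-p_2)}{q-1}\le\frac{g^2}{q-1}.\qquad∎$$

## 7. Pointwise bounds on the two scores

### 7.1 The true tree

Call $u\in Q$ *busy* if at least three mutated edges are incident with $u$ or with a neighbour of $u$ in $T$.

**Lemma 9.**
$$\ell_T^Z\le|M|-\sum_{\mathcal P}\mathbf 1_{H(e,e')}+3\,\#\{\text{busy vertices}\}.$$

*Proof.* Start from $\sigma$, which has cost $|M|$. Consider each non-busy $u\in Q$ such that $H(e,e')$ holds for two edges $e,e'$ at $u$. Relabel $u$ with the common state of their other endpoints. No two such vertices are adjacent, and each relabelling saves one change. A non-busy vertex contributes at most 1 to the sum, and a busy vertex at most 3. ∎

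### 7.2 The forest

Put $r=\lceil288/\varepsilon\rceil$. Two edges of $G$ are *near* if they have endpoints at distance at most $r$ in $G$. Each edge is near $O(1)$ edges, including itself.

A *mark* is a pair $(h,e)$ with $h$ active and $e\in\pi(h)\cap M$. We say that it lies on $h$ and has *source* $e$. Two marks are near if their edges in $G$ are near. A mark is multiple, exceptional or ordinary according to the type of its source.

A mark is *bad* if

- it is exceptional, or
- it is multiple and near a mark with a different source, or
- it is ordinary and near two other ordinary marks.

Let $b$ be the number of bad marks, and put

$$S_1=\sum_{e\text{ multiple}}(\mu_e-1)\mathbf 1\{e\in M\}.$$

There are at most $2S_1$ multiple marks.

**Lemma 10.**
$$\ell_G^Z\ge\sum_{e\in M}\mu_e-\sum_{\mathcal P'}\mathbf 1_{H(e,e')}-\frac\varepsilon4S_1-8b.$$

*Proof.* Label $G$ by $\xi_v=\sigma_{\psi(v)}$. This agrees with $\sigma$ on $Z$. A frozen edge is a change of $\xi$ exactly when it is mutated. An active edge with no mark is not a change, and one with exactly one mark is a change.

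On an edge with two or more marks, at most one mark is ordinary, by Lemma 7(1), and all non-ordinary marks are bad. Such edges therefore carry at most $2b$ marks in total. Hence

$$\operatorname{cost}(\xi)\ge\sum_{e\in M}\mu_e-2b.\tag{9}$$

Let $\tau$ have least cost among the labellings that agree with $\xi$ on $Z$ and at both ends of every edge carrying a bad mark. Changing one label raises the cost by at most 3, so

$$\ell^Z_G\ge\operatorname{cost}(\tau)-6b.\tag{10}$$

For a connected set $U\subseteq\{v:\tau_v\ne\xi_v\}$, let $s(U)$ be the decrease in cost when $\xi$ is replaced by $\tau$ on $U$ only. Then $\operatorname{cost}(\xi)-\operatorname{cost}(\tau)$ is the sum of $s(U)$ over the components $U$ of $\{\tau\ne\xi\}$.

The *marks of $U$* are the marks on edges incident with $U$. None of them is bad. Let $t(U)$ be their number. Every unmarked boundary edge of $U$ becomes a change after the replacement, so (F2) gives

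$$s(U)\le2t(U)-|U|-2.\tag{11}$$

*Small sets.* Suppose $|U|\le r$. If $U$ has no marks, then $s(U)<0$. Otherwise its marks are mutually near and not bad, which leaves two cases.

*Case 1: all marks of $U$ have the same source $e$.* The images of the edges incident with $U$ form a connected subtree of $T$ whose only mutated edge is $e$. On $U$ and its neighbours, $\xi$ therefore takes one value $a$ inside $A_e$ and one other value outside $A_e$. Put

$$A'=(A_e\setminus U)\cup\{v\in U:\tau_v=a\}.$$

Among the edges incident with $U$, the changes of $\xi$ are exactly those leaving $A_e$, and every edge leaving $A'$ is a change after the replacement. Since $A'\cap Z=A_e\cap Z$, Lemma 6 gives

$$s(U)\le c(A_e)-c(A')\le0.$$

*Case 2: $U$ has exactly two marks $(h,e)$ and $(h',e')$, both ordinary.* Here $h\ne h'$. By (11), $s(U)\le0$ unless $U$ is a single vertex $v$, in which case $s(U)\le1$ and $\{e,e'\}\in\mathcal P'$.

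If $s(\{v\})=1$, then the other ends of $h$ and $h'$ have the same label under $\xi$. The two image paths start at $\psi(v)$. The first contains $e$ and no other mutated edge, and the second contains $e'$ and no other mutated edge. So these two labels are the states at the ends of the shortest path containing $e$ and $e'$. Thus $H(e,e')$ holds.

In summary, every small connected set has $s(U)\le1$ and at most two ordinary marks. The small components together save at most $\sum_{\mathcal P'}\mathbf 1_{H(e,e')}$.

*Large components.* Let $U$ be a component with $|U|>r$ and $s(U)>0$. By (F3), partition it into at most $3|U|/r$ small connected sets $U_i$.

Only edges joining two different parts contribute to $s(U)-\sum_is(U_i)$, and each contributes at most 2. There are fewer such edges than parts. Hence

$$s(U)\le9|U|/r.$$

By (11), $U$ has at least $|U|/2$ marks. At most $6|U|/r\le|U|/4$ of them are ordinary, so at least $|U|/4$ are multiple. Thus $s(U)$ is at most $36/r$ times the number of multiple marks of $U$.

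Distinct components share no incident edge. So the large components together save at most $72S_1/r\le\varepsilon S_1/4$. Combining these bounds with (9) and (10) proves the lemma. ∎

## 8. Proof of Theorem 1

### 8.1 A pointwise lower bound

Put $S_2=\sum_{j\le J}\mathbf 1\{\sigma_{x_j}\ne\sigma_{y_j}\}$. Let $R$ be the sum of the indicators of the following events, counted with multiplicity.

- **(E1)** For each exceptional edge $e$, the event $e\in M$. There are at most $26K$ of these, each of probability at most $g$.
- **(E2)** For each active $h$ and each multiple $e\in\pi(h)$, the event that $e\in M$ and that some other mutated edge is covered by an edge near $h$. By (F1) and Lemma 6(2), its probability is $O(\Lambda p_e)$.
- **(E3)** For each ordinary edge covered by an active edge $h$, and each two other ordinary edges covered by edges near $h$, the event that all three are mutated. By Lemma 7(1) there are $O(d)$ of these, each of probability at most $g^3$.
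- **(E4)** For each $u\in Q$, and each three edges of $T$ incident with $u$ or its neighbours, the event that all three are mutated. There are $O(d)$ of these, each of probability at most $g^3$.
- **(E5)** For each piece, the event that it is unstable. There are $O(d)$ of these, each of probability $O(g^3)$.

The events (E1)–(E3) account for all bad marks and all mutated missed edges. The events (E4) account for the busy vertices. Also,

$$\sum_{e\in M}\mu_e-|M|=S_1-\#\{\text{mutated missed edges}\}.$$

Combining (2), (4) and Lemmas 8, 9 and 10, we obtain for every $\sigma$

$$\Delta\ \ge\ \Phi:=\Big(1-\frac\varepsilon4\Big)S_1+S_2-Y-9R.\tag{12}$$

### 8.2 The expectation

Write $\Gamma_1=\mathbb ES_1$, $\Gamma_2=\mathbb ES_2$ and $\Gamma=\Gamma_1+\Gamma_2$. Multiple edges are internal, and Lemma 4 applies to each removed path. Therefore

$$\Gamma_1\ge f\sum_{e\text{ multiple}}(\mu_e-1)\ge fm,\qquad \Gamma_2\ge\frac{J\Lambda}{4\kappa}.\tag{13}$$

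Substitute (7) into (5). For small $g$, the resulting term $O(g^2K)$ can be absorbed into the left side, which gives $K=O(g^2m+LJ)$. Now use $f\ge\gamma g^2$, $\Lambda=\sqrt g$ and $L=O(\log(1/g))$. Then (13) gives

$$gK=O\big(g\Gamma_1+L\sqrt g\,\Gamma_2\big)=o(\Gamma).\tag{14}$$

By (7) again,

$$fd\le6\Gamma_1+20gK\le7\Gamma.\tag{15}$$

In particular, $g^3d=o(\Gamma)$.

For multiple $e$ we have $\mu_e\le2(\mu_e-1)$ and $p_e\le\kappa\,\mathbb P(e\in M)$. So the events (E2) have total probability $O(\Lambda\Gamma_1)$, and

$$\mathbb ER=O(gK+\Lambda\Gamma_1+g^3d)=o(\Gamma).$$

By Lemma 8 and the hypothesis on $f$,

$$\mathbb EY\le\gamma g^2m\le\frac{\Gamma_1}{1+\varepsilon}\le\Big(1-\frac\varepsilon2\Big)\Gamma_1 .$$

Hence, once $g_0$ is small enough,

$$\mathbb E\Phi\ge\frac\varepsilon4\Gamma_1+\Gamma_2-o(\Gamma)\ge\frac\varepsilon5\Gamma.\tag{16}$$

Together with (12) and (15), this proves (1).

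### 8.3 Finitely many characters

Expand (12) as $\Phi=\sum_ic_i\mathbf 1_{\mathcal E_i}$. Each event $\mathcal E_i$ has one of the following forms:

- one specified edge, or three specified edges, are mutated;
- two specified vertices have different states;
- $H(e,e')$ holds for two specified edges;
- a specified edge is mutated, and so is some other edge in a specified union of $O(1)$ paths of $T$;
- a specified subtree, separated from the rest of $T$ by at most two edges, is unstable.

Let $\mathcal F$ be the family of all events of these forms. It does not depend on $T'$, and $|\mathcal F|\le n^{O(1)}$.

The estimates of Section 8.2 give

$$\sum_i|c_i|\,\mathbb P(\mathcal E_i)\le\Gamma+4g^2m+9\,\mathbb ER=O(\Gamma).$$

We also have

$$\sum_i|c_i|=O\Big(\sum_{e\text{ multiple}}(\mu_e-1)+K+d\Big).$$

By (13)–(15), it follows that $f\sum_i|c_i|=O(\Gamma)$. So there is a constant $C_1\ge1$ such that, for every $T'$,

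$$\sum_i|c_i|\big(\mathbb P(\mathcal E_i)+f\big)\le C_1\Gamma.\tag{17}$$

Put $\alpha=\varepsilon/(30C_1)$. Let $\widehat{\mathbb P}$ and $\widehat{\mathbb E}$ denote frequencies and averages over the $k$ independent copies of $\sigma$ that generate the characters. Bernstein's inequality gives, for any event $\mathcal E$,

$$\Pr\Big(|\widehat{\mathbb P}(\mathcal E)-\mathbb P(\mathcal E)|>\alpha\big(\mathbb P(\mathcal E)+f\big)\Big)\le2e^{-\alpha^2fk/3}.$$

Take $k\ge C_0f^{-1}\log(n/\delta)$ with $C_0$ large enough. By a union bound, with probability at least $1-\delta$ no event of $\mathcal F$ has such a deviation. In that case (12), (15), (16) and (17) give, simultaneously for all $T'\neq T$,

$$\widehat{\mathbb E}\Delta\ \ge\ \widehat{\mathbb E}\Phi\ \ge\ \frac\varepsilon5\Gamma-\alpha C_1\Gamma\ =\ \frac\varepsilon6\Gamma\ \ge\ \frac{\varepsilon}{42}\,f\,d(T,T').$$

This completes the proof of Theorem 1. ∎

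## 9. Proof of Proposition 3

**Part 1.** Let $T$ be the quartet $12|34$, with substitution probability $f$ on its internal edge, and let $T'=13|24$. Only two kinds of character receive different scores on these trees, and

$$\mathbb E[\ell_{T'}-\ell_T]=\mathbb P(\sigma_1=\sigma_2\ne\sigma_3=\sigma_4)-\mathbb P(\sigma_1=\sigma_3\ne\sigma_2=\sigma_4).$$

For class (b) we use Felsenstein's construction [4]. Give the edges to leaves 1 and 3 probability $g$, and the edges to leaves 2 and 4 probability 0. The first event requires a mutation on the internal edge, so it has probability at most $f$. The second has probability at least $(1-f)g^2/(q-1)$.

For class (a), use the states $\mathbb Z_3$ and root the tree at an internal vertex. The edges to leaves 1 and 3 add $+1$ with probability $g$. The edges to leaves 2 and 4 add $-1$ with probability $g$. The internal edge adds $+1$ with probability $f$. This model has $\kappa=1$.

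Here the first event forces all four pendant edges to be unmutated and the internal edge to be mutated. So it has probability at most $f$. The second event has probability at least $2(1-f)g^2(1-g)^2$.

In both cases the expected difference is negative when $f=(1-\varepsilon)\gamma g^2$ and $g$ is small. By the law of large numbers, MP is inconsistent.

**Part 2.** We use a coupon-collector argument of the kind familiar from the random cluster model [11]. Put $t=\lfloor n/3\rfloor$. Take a binary tree with $n-2t$ leaves, and replace $t$ of its leaves by rooted three-leaf trees. Choose the resolution of each triple independently and uniformly from the three possibilities.

Call a triple *silent* if none of the $k$ characters mutates on the edge above its cherry. Triples are silent independently of each other and of the resolutions, each with probability

$$(1-f)^k\ge e^{-2fk}\ge n^{-1/2}.$$

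Condition on the set of silent triples and on the resolutions of the other triples. The law of the data then does not depend on the resolutions of the silent triples. So if some triple is silent, any method succeeds with conditional probability at most $1/3$.

The probability that no triple is silent is at most $e^{-t/\sqrt n}$. The stated bound therefore holds on average over the random tree, and hence for some tree. ∎
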